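\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\theoremstyle{definition}
\newtheorem{Remark}[Thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Fin}{\operatorname{Fin}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\begin{abstract}
We will give short, self-contained proofs of two theorems about
$\Fin(\N)$: Vershik's classification of the ergodic invariant random
subgroups, as corrected by Thomas; and Thomas's formula, which expresses
the associated characters as averages of Thoma characters. The
classification will be deduced from one commutator identity and a
comparison of sampling with and without replacement.
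\end{abstract}

\title[Invariant random subgroups via $3$-cycles and sampling]
{Invariant random subgroups of the finitary symmetric group
via $3$-cycles and sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction} \label{S:intro}

For any set $\Omega$, let $\Fin(\Omega)$ be the group of permutations of
$\Omega$ that move only finitely many points, and let $\Alt(\Omega)$ be its
subgroup of even permutations. The indecomposable characters of $\Fin(\N)$
were determined by Thoma \cite{thoma}, and its ergodic invariant random
subgroups by Vershik \cite{v}. Thomas \cite{t} corrected the statement and
the proof of Vershik's theorem, and found an integral formula that links the
two lists. Vershik's theorem has since been used by Levit-Lubotzky
\cite{ll} and Atar-Levit \cite{al}. In this paper, we will give elementary
proofs of both the classification and the integral formula. We begin with
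the notation that is needed to state them.

Let $G$ be a countable group, and let $\Sub_{G} \subseteq 2^{G}$ be the
compact space of its subgroups. An {\em invariant random subgroup\/}, or
IRS, of $G$ is a conjugation-invariant Borel probability measure $\nu$ on
$\Sub_{G}$. A {\em character\/} of $G$ is a positive definite class function
$\chi$ with $\chi(1) = 1$, and the extreme points of the convex set of
characters are called {\em indecomposable\/}. Each IRS $\nu$ gives rise to
the character
\[
\chi_{\nu}(g) = \nu(\, \{\, H \in \Sub_{G} \mid g \in H \,\}\,).
\]

Next we describe the IRSs that appear in the classification. Let
$S = \bigoplus_{i \in \N^{+}} C_{i}$, where each $C_{i}$ is a multiplicative
group of order $2$ with generator $e_{i}$. We think of each
$\xi \in \N^{\N}$ as a coloring of $\N$, with color classes
$B^{\xi}_{i} = \xi^{-1}(i)$; and we let $\Fin(\N)$ act on colorings by
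$g \cdot \xi = \xi \circ g^{-1}$. Let
\[
Y_{\xi} = \bigoplus_{i \in \N^{+}} \Fin(B^{\xi}_{i}) \leqslant \Fin(\N).
\]
(Thus $Y_{\xi}$ fixes every point of color $0$.) Let
$s_{\xi}: Y_{\xi} \to S$ be the homomorphism whose $i$th coordinate records
the sign of the permutation induced on $B^{\xi}_{i}$; and for each
$A \leqslant S$, let $H^{A}_{\xi} = s_{\xi}^{-1}(A)$. Two properties are
immediate from the definition:
\begin{enumerate}
\item[(a)] $g H^{A}_{\xi} g^{-1} = H^{A}_{g \cdot \xi}$ for all
$g \in \Fin(\N)$;
\item[(b)] the elements of $H^{A}_{\xi}$ supported in
$\{\, 0, \dots, d-1 \,\}$ are determined by $A$ and
$\xi(0), \dots, \xi(d-1)$.
\end{enumerate}
Let $\Delta$ be the set of sequences $\alpha = (\alpha_{i})_{i \in \N^{+}}$
with $\alpha_{1} \geq \alpha_{2} \geq \cdots \geq 0$ and
$\sum_{i} \alpha_{i} \leq 1$. For each $\alpha \in \Delta$, put
$\alpha_{0} = 1 - \sum_{i \geq 1} \alpha_{i}$, and let $\mu_{\alpha}$ be the
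law of the random coloring in which the points independently receive the
color $i \in \N$ with probability $\alpha_{i}$. By (a) and (b), the image
$\nu^{A}_{\alpha}$ of $\mu_{\alpha}$ under $\xi \mapsto H^{A}_{\xi}$ is an
IRS. Finally, let $I = \{\, i \in \N^{+} \mid \alpha_{i} > 0 \,\}$ and
$S_{\alpha} = \bigoplus_{i \in I} C_{i}$. Almost every $\xi$ takes all of
its values in $I \cup \{0\}$, and so
$\nu^{A}_{\alpha} = \nu^{A \cap S_{\alpha}}_{\alpha}$.

\begin{Thm}[Vershik \cite{v}, Thomas \cite{t}] \label{T:irs}
Every ergodic IRS of $\Fin(\N)$ has the form $\nu^{A}_{\alpha}$ for some
$\alpha \in \Delta$ and $A \leqslant S_{\alpha}$.
\end{Thm}

\begin{Remark} \label{R:def}
In \cite{t}, the group $H^{A}_{\xi}$ is replaced by $1$ on a
$\mu_{\alpha}$-null set of ``non-generic'' colorings, which does not change
$\nu^{A}_{\alpha}$. Conversely to Theorem \ref{T:irs}, each
$\nu^{A}_{\alpha}$ is ergodic by the Hewitt-Savage zero-one law, but we will
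not need this.
\end{Remark}

Let $\widehat{S}_{\alpha}$ be the compact group of homomorphisms
$\sigma: S_{\alpha} \to \{\, \pm 1 \,\}$. Writing
$\sigma(i) = \sigma(e_{i})$, and $c_{k}(g)$ for the number of $k$-cycles of
$g \in \Fin(\N)$, define
\[
\chi^{\sigma}_{\alpha}(g) = \prod_{k=2}^{\infty}
\Bigl(\, \sum_{i \in I} \sigma(i)^{k+1} \alpha_{i}^{k} \,\Bigr)^{c_{k}(g)}.
\]
Thoma's theorem, which will play no part in the proofs, says that these
functions are exactly the indecomposable characters of $\Fin(\N)$. (The two
usual sequences of Thoma parameters list the $\alpha_{i}$ with
$\sigma(i) = 1$ and with $\sigma(i) = -1$.) For $A \leqslant S_{\alpha}$,
let $A^{\perp} \leqslant \widehat{S}_{\alpha}$ be the closed subgroup of
homomorphisms that are trivial on $A$, and let $\mu^{A}_{\alpha}$ be its
Haar probability measure.

\begin{Thm}[Thomas \cite{t}] \label{T:char}
For all $\alpha \in \Delta$, $A \leqslant S_{\alpha}$ and $g \in \Fin(\N)$,
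\[
\chi_{\nu^{A}_{\alpha}}(g) =
\int_{A^{\perp}} \chi^{\sigma}_{\alpha}(g) \, d\mu^{A}_{\alpha}(\sigma).
\]
\end{Thm}

The proof of Theorem \ref{T:irs} in \cite{t}, which follows Vershik's
strategy, uses Wielandt's theorem on primitive finitary groups, a canonical
choice of blocks for imprimitive finitary groups, an analysis of the
diagonal subgroups of products of alternating groups, Kingman's
classification of exchangeable partitions, and the pointwise ergodic
theorem. We will use none of these, nor de Finetti's theorem. The only
tools from analysis that we require are Haar measure, the theorems of Fubini
and Radon-Nikodym, and the weak compactness of the probability measures on a
compact metric space.

In Section \ref{S:char}, we will prove Theorem \ref{T:char} by integrating
one function of two variables in both orders. As in \cite{t}, the argument
rests on orthogonality and Fubini's theorem; but independence will replace
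the expansion and comparison of two multiple series. In Section
\ref{S:sampling}, we will record a sampling estimate, and use it to recover
Thomas's description of $\chi^{\sigma}_{\alpha}$ as a limit of induced
characters. In Section \ref{S:irs}, which contains the main simplification,
we will prove Theorem \ref{T:irs}.

We will write $\supp(g)$ for the set of points moved by $g$, compose
permutations from right to left, and let $\Sym(n) \leqslant \Fin(\N)$ be the
symmetric group on $n = \{\, 0, \dots, n-1 \,\}$.

\section{The proof of Theorem \ref{T:char}} \label{S:char}

Extend each $\sigma \in \widehat{S}_{\alpha}$ to $S$ by setting
$\sigma(e_{i}) = 1$ for $i \notin I$, and define
\[
\varphi_{g}(\sigma, \xi) =
\begin{cases}
\sigma(s_{\xi}(g)), &\text{if $g \in Y_{\xi}$;} \\
0, &\text{otherwise.}
\end{cases}
\]
This is a bounded continuous function of $(\sigma, \xi)$.

First we integrate over $\sigma \in A^{\perp}$. If $s \in A$, then
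$\int \sigma(s) \, d\mu^{A}_{\alpha} = 1$. If
$s \in S_{\alpha} \smallsetminus A$, then, since $S_{\alpha}/A$ is a vector
space over $\mathbb{F}_{2}$, some $\tau \in A^{\perp}$ satisfies
$\tau(s) = -1$. Translation by $\tau$ changes the sign of
$\int \sigma(s) \, d\mu^{A}_{\alpha}$, and so this integral is $0$. Hence,
for $\mu_{\alpha}$-a.e.\ $\xi$,
\begin{equation} \label{E:sigma}
\int \varphi_{g}(\sigma, \xi) \, d\mu^{A}_{\alpha}(\sigma) =
\begin{cases}
1, &\text{if $g \in H^{A}_{\xi}$;} \\
0, &\text{otherwise.}
\end{cases}
\end{equation}

Next we integrate over $\xi$. Let $g_{1}, \dots, g_{t}$ be the nontrivial
cycles of $g$. Then $g \in Y_{\xi}$ exactly when $\xi$ is constant and
nonzero on each $\supp(g_{\ell})$, and so
$\varphi_{g} = \varphi_{g_{1}} \cdots \varphi_{g_{t}}$. For fixed $\sigma$,
these factors depend on disjoint sets of coordinates of $\xi$, and thus are
independent. If $g_{\ell}$ is a $k$-cycle and $i \in I$, then with
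probability $\alpha_{i}^{k}$ its support has the constant color $i$, in
which case $\varphi_{g_{\ell}} = \sigma(i)^{k+1}$. Therefore
\begin{equation} \label{E:xi}
\int \varphi_{g}(\sigma, \xi) \, d\mu_{\alpha}(\xi)
= \chi^{\sigma}_{\alpha}(g).
\end{equation}
By Fubini's theorem, the $\mu_{\alpha}$-integral of (\ref{E:sigma}) equals
the $\mu^{A}_{\alpha}$-integral of (\ref{E:xi}). This is Theorem
\ref{T:char}. \qed

\section{Sampling and limits of induced characters} \label{S:sampling}

The following standard estimate is the one with which Diaconis-Freedman
\cite{df} prove a finite form of de Finetti's theorem. It is the only part
of this section that will be used in Section \ref{S:irs}.

\begin{Lem} \label{L:sample}
Let $1 \leq d \leq n$ and $\eta \in \N^{\N}$, and let $p$ be the probability
measure on $\N$ given by $p(i) = |B^{\eta}_{i} \cap n|/n$. If
$F: \N^{\N} \to [\,-1,1\,]$ depends only on the first $d$ coordinates, then
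\[
\biggl|\, \frac{1}{n!} \sum_{\pi \in \Sym(n)} F(\pi \cdot \eta)
- \int F \, dp^{\N} \,\biggr| \leq \frac{d^{2}}{n}.
\]
\end{Lem}

\begin{proof}
Choose $u_{0}, \dots, u_{d-1} \in n$ uniformly and independently. The
integral is the expectation of $F(\eta(u_{0}), \dots, \eta(u_{d-1}))$, and
the average over $\Sym(n)$ is its conditional expectation given that the
$u_{j}$ are distinct. The condition fails with probability at most
$\binom{d}{2}/n$, and the two expectations differ by at most twice this
probability.
\end{proof}

\begin{Prop}[Thomas \cite{t}] \label{P:induced}
Let $\alpha \in \Delta$ and $\sigma \in \widehat{S}_{\alpha}$, and suppose
that $|B^{\xi}_{i} \cap n|/n \to \alpha_{i}$ for each $i \in \N$. Let
$\psi_{n}$ be the character of $\Sym(n)$ induced from the linear character
$\sigma \circ s_{\xi}$ of the Young subgroup $Y_{\xi} \cap \Sym(n)$. Then
$\psi_{n}(g)/\psi_{n}(1) \to \chi^{\sigma}_{\alpha}(g)$ for every
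$g \in \Fin(\N)$.
\end{Prop}

\begin{proof}
Let $g \in \Sym(d)$ and $n \geq d \geq 1$. By the formula for an induced
character,
\[
\frac{\psi_{n}(g)}{\psi_{n}(1)}
= \frac{1}{n!} \sum_{\pi \in \Sym(n)} \varphi_{\pi^{-1} g \pi}(\sigma, \xi)
= \frac{1}{n!} \sum_{\pi \in \Sym(n)} \varphi_{g}(\sigma, \pi \cdot \xi).
\]
By Lemma \ref{L:sample}, this is within $d^{2}/n$ of
$\int \varphi_{g}(\sigma, \cdot) \, dp_{n}^{\N}$, where
$p_{n}(i) = |B^{\xi}_{i} \cap n|/n$. The probability vectors $p_{n}$
converge to $(\alpha_{i})_{i \in \N}$ pointwise, and hence in $\ell^{1}$.
Since the integrand is bounded and depends on only $d$ coordinates, the
integrals converge to (\ref{E:xi}).
\end{proof}

\section{The classification of the ergodic IRSs of $\Fin(\N)$}
\label{S:irs}

In this section, we will prove Theorem \ref{T:irs}. There are two steps.
\begin{enumerate}
\item[(i)] Commutators with transpositions show that a random subgroup $H$
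contains every $3$-cycle that is supported in an $H$-orbit. Consequently,
each $H \cap \Sym(n)$ has the form $H^{A}_{\eta}$.
\item[(ii)] By Lemma \ref{L:sample}, a random $\Sym(n)$-conjugate of such a
group has approximately the distribution $\nu^{A}_{\alpha}$ for a suitable
$\alpha$; and the pairs $(\alpha, A)$ range over a compact space.
\end{enumerate}

Both steps have precedents. It is classical that two permutations whose
supports share exactly one point have a $3$-cycle as their commutator; this
is the basis of Bochert's bound for primitive groups
\cite[Section 3.3]{dm}. Commutator arguments have been applied to IRSs by
Zheng \cite{z}, and to confined subgroups by Le Boudec-Matte Bon
\cite{lm}. The counting argument in Lemma \ref{L:alt} is the one used in
\cite{t} to exclude nontrivial finite classes of a random equivalence
relation. Step (ii) adapts the compactness approach to exchangeability of
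Kingman \cite{k}, Diaconis-Freedman \cite{df} and Kerov \cite{ke}, with the
subgroup $A$ carried along as one more compact parameter.

\begin{Lem} \label{L:alt}
If $\nu$ is any IRS of $\Fin(\N)$, then $\nu$-a.e.\ $H$ contains
$\Alt(\Omega)$ for every $H$-orbit $\Omega \subseteq \N$.
\end{Lem}

\begin{proof}
Fix $h \in \Fin(\N)$ and $x \in \supp(h)$, and let
$X = \{x\} \cup (\N \smallsetminus \supp(h))$. For $y \in X$, let
$h_{y} = (x\;y)\, h\, (x\;y)$, with the convention that $h_{x} = h$. If
$g \in \Fin(X)$, then $g\,(x\;y)$ and $(x\;\,g(y))$ agree on $\supp(h)$, and
so $g h_{y} g^{-1} = h_{g(y)}$. Thus the set
\[
R(H) = \{\, y \in X \mid h_{y} \in H \,\}
\]
satisfies $R(gHg^{-1}) = g(R(H))$ for all $g \in \Fin(X)$. For each
$k \geq 1$, the events $R(H) = E$, as $E$ ranges over the infinitely many
$k$-element subsets of $X$, are therefore disjoint and equally likely; and
so they are null. Hence, almost surely, $R(H)$ is empty or infinite for each
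of the countably many pairs $(h,x)$. Fix such a subgroup $H$.

If $h \in H$ and $x \in \supp(h)$, then $x \in R(H)$. So there are
infinitely many $y \notin \supp(h)$ for which $H$ contains
\[
h\, h_{y}^{-1} = (h(x)\;\,y)\,(x\;y) = (x\;\,h(x)\;\,y).
\]
In other words, {\em if $x \neq x'$ lie in the same $H$-orbit, then
$(x\;x'\;y) \in H$ for infinitely many $y$.}

Now let $a$, $b$, $c$ be distinct points of an $H$-orbit $\Omega$. Choose
$y \neq c$ with $(a\;b\;y) \in H$. Since $y \in \Omega$, we can next choose
$z \notin \{\, a,b \,\}$ with $(y\;c\;z) \in H$. Conjugating the first of
these $3$-cycles by the second, we obtain that $(a\;b\;c) \in H$. Such
$3$-cycles generate $\Alt(\Omega)$.
\end{proof}

Say that $U \subseteq \Sub_{\Fin(\N)}$ is {\em $d$-local\/} if whether
$H \in U$ depends only on $H \cap \Sym(d)$, and {\em local\/} if it is
$d$-local for some $d \geq 1$. The local sets form an algebra that generates
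the Borel sets. Give $\Delta$ the topology of pointwise convergence, so that
$\Theta = \Delta \times \Sub_{S}$ is compact and metrizable; and for
$\theta = (\alpha, A) \in \Theta$, write $\nu_{\theta} = \nu^{A}_{\alpha}$.

\begin{Lem} \label{L:cont}
If $U$ is local, then $\theta \mapsto \nu_{\theta}(U)$ is continuous on
$\Theta$.
\end{Lem}

\begin{proof}
Let $U$ be $d$-local, let $k \geq 1$, and let $\xi'$ be obtained from $\xi$
by replacing every color greater than $k$ by $0$. Then $H^{A}_{\xi}$ and
$H^{A}_{\xi'}$ have the same intersection with $\Sym(d)$, unless some color
$i > k$ is repeated among $\xi(0), \dots, \xi(d-1)$. Since
$\alpha_{i} \leq 1/k$ for $i > k$, such a repetition has probability at most
$\binom{d}{2} \sum_{i > k} \alpha_{i}^{2} \leq d^{2}/k$. Hence
$\nu^{A}_{\alpha}(U)$ is within $d^{2}/k$ of
\[
P_{k}(\alpha, A) =
\mu_{\alpha}(\, \{\, \xi \mid H^{A}_{\xi'} \in U \,\}\,).
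\]
The first $d$ values of $\xi'$ are independent, and equal $0, 1, \dots, k$
with probabilities
$1 - \sum_{i=1}^{k} \alpha_{i},\ \alpha_{1}, \dots, \alpha_{k}$. So $P_{k}$
is a polynomial in $\alpha_{1}, \dots, \alpha_{k}$ whose coefficients depend
only on the intersection of $A$ with the finite group
$C_{1} \oplus \cdots \oplus C_{k}$. Thus $\nu_{\theta}(U)$ is the uniform
limit of the continuous functions $P_{k}(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:irs}]
Let $\nu$ be an ergodic IRS and let $n \geq 1$. For each
$L \leqslant \Sym(n)$, let $w_{L}$ be the $\nu$-probability that
$H \cap \Sym(n) = L$. If $w_{L} > 0$, then we can choose a subgroup $H$ as
in Lemma \ref{L:alt} with $H \cap \Sym(n) = L$. List the nonempty
intersections of the $H$-orbits with $n$ as $B_{1}, \dots, B_{r}$, where
$|B_{1}| \geq \cdots \geq |B_{r}|$; and let $\eta$ give the color $i$ to the
points of $B_{i}$ and the color $0$ to all other points. Then
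\[
\ker s_{\eta} = \bigoplus_{i=1}^{r} \Alt(B_{i}) \leqslant L \leqslant
\bigoplus_{i=1}^{r} \Fin(B_{i}) = Y_{\eta},
\]
and so $L = H^{A}_{\eta}$, where $A = s_{\eta}(L)$. Let
$\alpha = (\, |B_{1}|/n, \dots, |B_{r}|/n, 0, 0, \dots)$ and
$\theta_{L} = (\alpha, A) \in \Theta$.

Suppose that $U$ is $d$-local, where $d \leq n$, and let $f_{L}(U)$ be the
proportion of $\pi \in \Sym(n)$ such that $\pi L \pi^{-1} \in U$. Averaging
the invariance of $\nu$ over $\Sym(n)$ gives
$\nu(U) = \sum_{L} w_{L} f_{L}(U)$. On the other hand,
$\pi L \pi^{-1} = H^{A}_{\pi \cdot \eta}$; and so Lemma \ref{L:sample},
applied to the indicator function of
$\{\, \xi \mid H^{A}_{\xi} \in U \,\}$, gives
$|f_{L}(U) - \nu_{\theta_{L}}(U)| \leq d^{2}/n$. Hence the probability
measure $m_{n} = \sum_{w_{L} > 0} w_{L} \delta_{\theta_{L}}$ on $\Theta$
satisfies
\[
\Bigl|\, \nu(U) - \int_{\Theta} \nu_{\theta}(U) \, dm_{n}(\theta) \,\Bigr|
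\leq \frac{d^{2}}{n}.
\]
Let $m$ be the weak limit of a subsequence of $(m_{n})$. By Lemma
\ref{L:cont},
\begin{equation} \label{E:mixture}
\nu(U) = \int_{\Theta} \nu_{\theta}(U) \, dm(\theta)
\end{equation}
for all local $U$; and hence, by the monotone class theorem, for all Borel
$U$.

Finally, fix a point $\theta_{0} = (\alpha, A)$ in the support of $m$. For
each open neighborhood $V$ of $\theta_{0}$, the IRS
$m(V)^{-1} \int_{V} \nu_{\theta} \, dm$ is absolutely continuous with
respect to $\nu$, by (\ref{E:mixture}). Its density is invariant, and so by
ergodicity this IRS is equal to $\nu$. Shrinking $V$ to $\theta_{0}$ and
applying Lemma \ref{L:cont} once more, we see that
$\nu(U) = \nu_{\theta_{0}}(U)$ for all local $U$. Thus
$\nu = \nu^{A}_{\alpha} = \nu^{A \cap S_{\alpha}}_{\alpha}$.
\end{proof}

\begin{Remark} \label{R:ties}
The choices of the $\theta_{L}$ need not be equivariant, or compatible for
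different $n$. For this reason, the case when some of the $\alpha_{i}$
coincide requires no separate treatment. Notice also that ergodicity was not
used in the proof of (\ref{E:mixture}), which therefore represents an
arbitrary IRS of $\Fin(\N)$ as a mixture of the $\nu^{A}_{\alpha}$.
\end{Remark}

\end{document}
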